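\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}

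\begin{document}

\title[Systems of quadratic forms in $4R+1$ variables]{Systems of $R$ quadratic forms in $4R+1$ variables: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kim and Yeon that a smooth complete intersection of $R$ quadrics in $n\geq 4R+1$ variables satisfies the Hasse principle, and that the number of integer solutions of height at most $T$ is
\[
cT^{n-2R}+O(T^{n-2R-\delta}),
\]
with $c$ the product of local densities and $\delta>0$. We expand the frequency of the exponential sum in base $p$, for a large auxiliary prime $p$, and average over one digit at a time. Each step comes down to linear algebra over $\F_p$. This removes the theta functions, sublevel estimates and complex singularity exponents from the original proof.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Hardy--Littlewood asymptotic formula for smooth intersections of quadrics. Fix integral quadratic forms $Q_1,\ldots,Q_R$ in $n$ variables, where $R\geq1$, and write $\mathcal Z$ for the subvariety of $\mathbb P^{n-1}$ cut out by
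\begin{equation}\label{eq:system}
Q_1(\bx)=\cdots=Q_R(\bx)=0.
\end{equation}
We call $\mathcal Z_\C$ a \emph{smooth complete intersection} if
\begin{equation}\label{eq:smooth}
\nabla Q_1(\bx),\ldots,\nabla Q_R(\bx)\ \text{ are linearly independent}
\end{equation}
at every nonzero complex solution of \eqref{eq:system}.

The two theorems below are due to Kim and Yeon \cite[Theorems 1.2--1.4]{KY26}. Our purpose is to prove them at full strength by a much simpler argument. The first concerns the existence of solutions.

\begin{thm}\label{thm:existence}
Suppose that $n\geq4R+1$ and that $\mathcal Z_\C$ is a smooth complete intersection. If \eqref{eq:system} has nonzero solutions over $\R$ and over $\Z_p$ for every prime $p\leq(2R)^R$, then it has a nonzero solution over $\Z$.
\end{thm}

The second counts solutions. By a \emph{weight} we mean either the characteristic function of $[-1,1]^n$ or a smooth, compactly supported real function on $\R^n$. For a weight $w$, put
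\[
N_w(T):=\sum_{\substack{\bx\in\Z^n\\ Q_1(\bx)=\cdots=Q_R(\bx)=0}}w(\bx/T).
\]

\begin{thm}\label{thm:asymptotic}
Suppose that $n\geq4R+1$ and that $\mathcal Z_\C$ is a smooth complete intersection. There is $\delta>0$ such that, for every weight $w$,
\begin{equation}\label{eq:asymptotic}
N_w(T)=\fS\fJ_wT^{n-2R}+O(T^{n-2R-\delta})\qquad(T\to\infty).
\end{equation}
The singular series $\fS$ and singular integral $\fJ_w$, given by \eqref{eq:densities}, converge absolutely. Both are positive if $w\geq0$, $w(\mathbf 0)>0$, and \eqref{eq:system} has nonzero solutions over $\R$ and over every $\Z_p$.
\end{thm}

As in \cite{KY26}, the proof also treats the equations $Q_i(\bx)=m_i$ for fixed integers $m_i$; see Remark~\ref{rem:inhomogeneous}.

The range $n\geq4R+1$ is the one predicted by square-root cancellation \cite{BHB17}. For $R=1$ it is classical, and Heath-Brown \cite{HB96} obtained asymptotic formulas down to $n=3$. For $R=2$, weighted asymptotic formulas were proved by Munshi \cite{M15} when $n\geq11$, and by Li, Rydin Myerson and Vishe \cite{LRMV24} when $n\geq10$.

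For general $R$, Birch \cite{B62} needed $n\geq2R^2+3R$, and Rydin Myerson \cite{RM18} needed $n\geq9R$. Diagonal systems in $4R+1$ variables are covered by work of Cook \cite{C72}. For arbitrary smooth systems in this range, the only previous proof we know is that of \cite{KY26}.

\subsection{Method and relation to previous work}
Kim and Yeon reduce the problem to a fractional moment estimate, with critical exponent $2R/n$, for a height function on symplectic lattices. They connect the exponential sum to this height through the theta function bounds of Marklof--Welsh \cite{MW23}. They then estimate the moment by the method of Eskin--Margulis--Mozes \cite{EMM98}. The hardest part of their proof is a uniform sublevel estimate for polynomial maps into exterior powers of $\R^{2n}$. It uses complex singularity exponents, and rests on the semicontinuity theorem of Demailly--Koll\'ar \cite{DK01} and on stability results of Kim--Oh \cite{KO26}.

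We keep their reduction: Proposition~\ref{prop:moment} below is their moment estimate, restated for the counting function in Weyl's inequality. Our contribution is its proof. We round the frequency to $\ba/p^j$ and reveal the base $p$ digits of $\ba$, starting from the \emph{least} significant one. Each digit replaces a lattice $\Lambda$ by a lattice between $p\Lambda$ and $\Lambda$, that is, by a subspace of $\Lambda/p\Lambda$. Covolumes change by exact powers of $p$, which are read off from dimensions of subspaces. Thus no sublevel sets arise, and their role is taken by the formula for the dimension of a sum of two subspaces. We also shorten the circle method by deducing the convergence of $\fS$ and $\fJ_w$, in one step, from the minor arcs bound.

Several ideas are borrowed. Weighting sublattices by an exponential of a quadratic function of their rank, and iterating a mean-value inequality, come from \cite{EMM98}. As in \cite{KY26}, the constant in that inequality is made independent of the step size. The comparison of two frequencies in Section~\ref{sec:local} is a finite field relative of the repulsion arguments in \cite{BG99,RM18}. Lemma~\ref{lem:dimension} is \cite[Lemma 5.1]{KY26}, which we reprove using the classical description of tangent spaces to determinantal varieties. Powers of an auxiliary prime are used in place of real scales in Linnik's $p$-adic method and in efficient congruencing \cite{W12}. For non-archimedean versions of \cite{EMM98}, and for non-escape of mass among sublattices of prime power index, see \cite{HLM17} and \cite{SY23} respectively.

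No result of these papers is assumed. Beyond textbook material, Theorem~\ref{thm:asymptotic} uses only the classical inequalities \eqref{eq:minkowski} and \eqref{eq:count} for successive minima. To pass to Theorem~\ref{thm:existence} we quote, as \cite{KY26} does, Heath-Brown's theorem on $p$-adic zeros \cite{HB10}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the preliminaries and the statement of the moment estimate, from which Section~\ref{sec:circle} derives the theorems. Section~\ref{sec:moment} reduces the moment estimate to an inequality over $\F_p$, and Section~\ref{sec:local} proves that inequality.

\section{Preliminaries and outline of the proof}\label{sec:prelim}

From now on $n\geq4R+1$ and \eqref{eq:smooth} holds. We put
\[
\kappa:=\frac{2R}{n}<\frac12 .
\]
We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the distance in this norm to the nearest integer point, $\T=\R/\Z$, and $\e(t)=e^{2\pi it}$. We take $T\geq2$. Implied constants may depend on the forms, on $w$, and on fixed exponents such as $\varepsilon$ and $\delta$. Dependence on a prime $p$ is always indicated.

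\subsection{The exponential sum}
Write $Q_i(\bx)=\frac12\bx^\intercal A_i\bx$ with $A_i$ symmetric and integral, so that $\nabla Q_i(\bx)=A_i\bx$. Set $A_{\bxi}=\sum_i\xi_iA_i$ and $Q_{\bxi}=\sum_i\xi_iQ_i$. Since $n>R$, the system \eqref{eq:system} has a nonzero complex solution, and so $A_1,\ldots,A_R$ are linearly independent by \eqref{eq:smooth}. Orthogonality gives
\begin{equation}\label{eq:orthogonality}
N_w(T)=\int_{\T^R}S(\bxi;T)\,d\bxi,\qquad
S(\bxi;T):=\sum_{\bx\in\Z^n}w(\bx/T)\e(Q_{\bxi}(\bx)).
\end{equation}
Either kind of weight can be written as $w=\omega\cdot1_{[-L,L]^n}$, with $L\geq1$ and $\omega$ smooth and compactly supported. Define
\[
M(\bxi;T):=\#\{\bx\in\Z^n:\ |\bx|\leq4LT,\ \|A_{\bxi}\bx\|\leq T^{-1}\}.
\]
The next lemma is the usual outcome of Weyl differencing; compare \cite[Section 2]{B62}.

\begin{lem}\label{lem:weyl}
For every $\bxi$ we have $|S(\bxi;T)|^2\ll(T\log T)^nM(\bxi;T)$.
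\end{lem}

\begin{proof}
By Fourier inversion, $S(\bxi;T)=\int_{\R^n}\widehat\omega(\bt)S_{\bt}\,d\bt$, where
\[
S_{\bt}=\sum_{|\bx|\leq LT}\e(Q_{\bxi}(\bx)+\bt\cdot\bx/T).
\]
As $\widehat\omega$ is integrable, it is enough to bound $S_{\bt}$ uniformly in $\bt$. Expand $|S_{\bt}|^2$, use $Q_{\bxi}(\bx+\bh)-Q_{\bxi}(\bx)=\bx\cdot A_{\bxi}\bh+Q_{\bxi}(\bh)$, and sum the geometric progressions in $\bx$. This gives
\[
|S_{\bt}|^2\ll\sum_{|\bh|\leq2LT}\ \prod_{j=1}^n\min\{T,\|(A_{\bxi}\bh)_j\|^{-1}\}.
\]
Let $P=\lceil T\rceil$, and cut $\T^n$ into the cubes $\prod_j[r_j/P,(r_j+1)/P)$ with integers $0\leq r_j<P$. If $A_{\bxi}\bh$ and $A_{\bxi}\bh'$ lie in the same cube, then $\bh-\bh'$ is counted by $M(\bxi;T)$. So each cube accounts for at most $M(\bxi;T)$ vectors $\bh$. For these vectors the $j$th factor is $\ll T/(1+\min\{r_j,P-1-r_j\})$. Summing over $r_1,\ldots,r_n$ finishes the proof.
\end{proof}

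\subsection{Geometry of numbers}
Let $\Gamma$ be a lattice of rank $d$ in a Euclidean space. Denote by $\det\Gamma$ its covolume in its real span, and by $\lambda_1\leq\cdots\leq\lambda_d$ its successive minima for Euclidean length. There are linearly independent $v_1,\ldots,v_d\in\Gamma$ of lengths $\lambda_1,\ldots,\lambda_d$, which we call \emph{minimal vectors}. Every vector of $\Gamma$ shorter than $\lambda_{k+1}$ lies in the span of $v_1,\ldots,v_k$.

By Hadamard's inequality, the product of the lengths of any $d$ independent vectors of $\Gamma$ is at least $\det\Gamma$. In the other direction, Minkowski's second theorem states that
\begin{equation}\label{eq:minkowski}
\lambda_1\cdots\lambda_d\ll_d\det\Gamma .
\end{equation}
We also need the standard bound, valid for all $\rho>0$,
\begin{equation}\label{eq:count}
\#\{v\in\Gamma\text{ of length}\leq\rho\}\ll_d\prod_{i=1}^d\Bigl(1+\frac{\rho}{\lambda_i}\Bigr)\ll_d\max_{0\leq k\leq d}\frac{\rho^k}{\lambda_1\cdots\lambda_k}.
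\end{equation}
Short proofs of both are in \cite[Theorems 1.3 and 1.5]{H02}. Empty products, and the covolume of the zero lattice, are equal to $1$.

\subsection{Outline of the proof}
Everything depends on the following estimate. The function $M(\bxi;T)$ is comparable to the height used in \cite{KY26}, so this is a form of \cite[Proposition 2.4]{KY26}.

\begin{prop}\label{prop:moment}
For every $\varepsilon>0$,
\[
\int_{\T^R}M(\bxi;T)^{\kappa}\,d\bxi\ll T^{\varepsilon}.
\]
\end{prop}

Lemma~\ref{lem:weyl}, Proposition~\ref{prop:moment} and the trivial bound $M\ll T^n$ already give $\int|S|\ll T^{n-2R+\varepsilon}$. Because $\kappa<\frac12$, any power saving in the bound for $M$ on the minor arcs makes their contribution negligible.

To prove Proposition~\ref{prop:moment}, we take a prime power $q=p^j$ of size about $T^2$ and round $\bxi$ to $\ba/q$. Then $M(\bxi;T)$ is bounded by the number of vectors of length $O_p(\sqrt q)$ in the lattice defined by $\by\equiv A_{\ba}\bx\pmod q$. We majorize this number by a height whose $\kappa$th moment grows by a factor of at most $C$ when $q$ is replaced by $pq$. The constant $C$ does not depend on $p$, so the total loss $C^j$ is at most $q^\varepsilon$ once $p$ is large.

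\section{The circle method}\label{sec:circle}

In this section we assume Proposition~\ref{prop:moment}. For $B\geq1$, define the major and minor arcs by
\[
\fM_T(B):=\bigcup_{q\leq B}\ \bigcup_{\substack{\ba\bmod q\\(\ba,q)=1}}\{\bxi\in\T^R:\|\bxi-\ba/q\|\leq BT^{-2}\},\qquad
\fm_T(B):=\T^R\setminus\fM_T(B).
\]

\begin{lem}\label{lem:pointwise}
Fix $0<\delta<1$ and put $\eta=\delta/(R+1)$. Then $M(\bxi;T)\ll T^{n-\eta}$ for all $\bxi\in\fm_T(T^\delta)$.
\end{lem}

\begin{proof}
We may suppose that $T$ is large, and we lift $\bxi$ to $\R^R$. Since the $A_i$ are linearly independent, some $R$ entries of $A_{\bxi}$ form a vector $(\theta_1,\ldots,\theta_R)=E\bxi$, where $E$ is a fixed nonsingular integer matrix. Dirichlet's theorem provides reduced fractions $a_l/q_l$ with
\[
1\leq q_l\leq T^{2-\eta},\qquad|q_l\theta_l-a_l|\leq T^{\eta-2}\qquad(1\leq l\leq R).
\]
Suppose that every $q_l$ is at most $T^\eta$. Then the rational point $E^{-1}(a_1/q_1,\ldots,a_R/q_R)$ has denominator at most $|\det E|\,T^{R\eta}\leq T^\delta$, and it lies within $O(T^{\eta-2})$ of $\bxi$. This is impossible for $\bxi\in\fm_T(T^\delta)$.

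Hence some entry $\theta=(A_{\bxi})_{ij}$ satisfies $|\theta-a/q|\leq q^{-2}$ with $(a,q)=1$ and $T^\eta<q\leq T^{2-\eta}$. Let $\gamma\in\R$. As $m$ runs over $q$ consecutive integers, the points $m\theta+\gamma\in\T$ lie within $1/q$ of distinct points of a translate of $q^{-1}\Z/\Z$. So $O(1+q/T)$ of them satisfy $\|m\theta+\gamma\|\leq T^{-1}$. Now fix all coordinates of $\bx$ except $x_j$, and use only the condition $\|(A_{\bxi}\bx)_i\|\leq T^{-1}$. We obtain
\[
M(\bxi;T)\ll T^{n-1}(1+T/q)(1+q/T)\ll T^{n-\eta}.\qedhere
\]
\end{proof}

\subsection{Minor arcs analysis}

\begin{lem}\label{lem:minor}
For each $0<\delta<1$ there is $\tau>0$ such that
\[
\int_{\fm_T(T^\delta)}|S(\bxi;T)|\,d\bxi\ll T^{n-2R-\tau}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:weyl} and write $M^{1/2}=M^{1/2-\kappa}M^\kappa$. By Lemma~\ref{lem:pointwise} and Proposition~\ref{prop:moment}, the integral is
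\[
\ll T^{n/2+\varepsilon}\,T^{(n-\eta)(1/2-\kappa)}\,T^\varepsilon=T^{n-2R-\eta(1/2-\kappa)+2\varepsilon}.
\]
Since $\kappa<\frac12$, a small enough $\varepsilon$ gives the result.
\end{proof}

\subsection{Major arcs analysis}
Put
\[
S_q(\ba):=\sum_{\bx\bmod q}\e(Q_{\ba}(\bx)/q),\qquad I_w(\bbeta):=\int_{\R^n}w(\by)\e(Q_{\bbeta}(\by))\,d\by,
\]
and
\begin{equation}\label{eq:densities}
\fS:=\sum_{q=1}^\infty\ \sum_{\substack{\ba\bmod q\\(\ba,q)=1}}q^{-n}S_q(\ba),\qquad\fJ_w:=\int_{\R^R}I_w(\bbeta)\,d\bbeta .
\end{equation}
Let $\fS(B)$ and $\fJ_w(B)$ be the truncations to $q\leq B$ and to $|\bbeta|\leq B$. Let $\fS^+(B)$ and $\fJ_w^+(B)$ be the same truncations with $|S_q(\ba)|$ and $|I_w(\bbeta)|$ in place of $S_q(\ba)$ and $I_w(\bbeta)$.

\begin{lem}\label{lem:major}
If $B\geq1$ and $T\geq2B^2$, then
\begin{align}
T^{2R-n}\int_{\fM_T(B)}S(\bxi;T)\,d\bxi&=\fS(B)\fJ_w(B)+O(B^{2R+3}T^{-1}),\label{eq:major}\\
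T^{2R-n}\int_{\fM_T(B)}|S(\bxi;T)|\,d\bxi&=\fS^+(B)\fJ_w^+(B)+O(B^{2R+3}T^{-1}).\label{eq:majorabs}
\end{align}
\end{lem}

\begin{proof}
Let $q\leq B$ and $|\bbeta|\leq B$. The function $f(\by)=w(\by)\e(Q_{\bbeta}(\by))$ is bounded, has Lipschitz constant $O(B)$ on $[-L,L]^n$, and vanishes outside this cube. The sum of $(q/T)^nf(\bx/T)$ over a residue class modulo $q$ is a Riemann sum of mesh $q/T$, so it equals $I_w(\bbeta)+O(Bq/T)$. Summing over the classes, we find that
\begin{equation}\label{eq:approximation}
T^{-n}S(\ba/q+T^{-2}\bbeta;T)=q^{-n}S_q(\ba)I_w(\bbeta)+O(B^2T^{-1}).
\end{equation}
There are at most $B^{R+1}$ arcs. They are disjoint, because their centres are at least $B^{-2}>2BT^{-2}$ apart. Integrate \eqref{eq:approximation} over $|\bbeta|\leq B$, with or without absolute values, and sum over the arcs.
\end{proof}

\begin{lem}\label{lem:convergence}
Both $\fS$ and $\fJ_w$ converge absolutely. For some $\sigma>0$ and all $B\geq2$,
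\[
\fS\fJ_w-\fS(B)\fJ_w(B)\ll B^{-\sigma}.
\]
\end{lem}

\begin{proof}
The function $F(B)=\fS^+(B)\fJ_w^+(B)$ is nondecreasing and does not involve $T$. Given $B\geq2$, choose $T=B^{2R+4}$ and apply \eqref{eq:majorabs} at $B$ and at $2B$. By Lemma~\ref{lem:minor} with $\delta=1/(2R+4)$,
\[
F(2B)-F(B)\leq T^{2R-n}\int_{\fm_T(B)}|S(\bxi;T)|\,d\bxi+O(B^{-1})\ll B^{-\sigma}
\]
for some $\sigma>0$. Summing dyadically shows that $F$ has a finite limit $F(\infty)$, and that $F(\infty)-F(B)\ll B^{-\sigma}$.

Since $\fS^+(B)\geq1$, the integral $\fJ_w$ converges absolutely. For the particular weight $w=1_{[-1,1]^n}$ we have $I_w(\mathbf 0)>0$, and hence $\fJ_w^+(1)>0$. So $\fS$ converges absolutely too. Finally, the triangle inequality gives $|\fS\fJ_w-\fS(B)\fJ_w(B)|\leq F(\infty)-F(B)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Take $B=T^{1/(2R+4)}$ and split the integral \eqref{eq:orthogonality} into $\fM_T(B)$ and $\fm_T(B)$. Then \eqref{eq:asymptotic} follows from \eqref{eq:major} and Lemmas~\ref{lem:minor} and~\ref{lem:convergence}.

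Positivity follows from absolute convergence in the usual way; compare \cite[Sections 6 and 7]{B62}. Since $\Q_p$ embeds in $\C$, condition \eqref{eq:smooth} shows that every nonzero real or $p$-adic solution of \eqref{eq:system} is nonsingular. By the Chinese remainder theorem and orthogonality, $\fS$ is the absolutely convergent product over $p$ of the densities
\[
\lim_{k\to\infty}p^{-k(n-R)}\#\{\bx\bmod p^k:\ Q_1(\bx)\equiv\cdots\equiv Q_R(\bx)\equiv0\bmod p^k\}.
\]
Hensel's lemma, applied at a nonsingular solution in $\Z_p^n$, shows that each density is positive. Thus $\fS>0$.

Let $\mu$ be the image of the measure $w(\by)\,d\by$ under the map $\mathbf Q=(Q_1,\ldots,Q_R)$. Its Fourier transform $I_w$ is integrable, so $\mu$ has a continuous density, whose value at the origin is $\fJ_w$. By scaling, there is a nonzero real solution near which $w$ is bounded below by a positive constant. The map $\mathbf Q$ is a submersion there, so $\mu([-t,t]^R)\gg t^R$ for small $t>0$. Thus $\fJ_w>0$.
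\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Heath-Brown \cite{HB10} showed that any $R$ quadratic forms over $\Q_p$ in more than $4R$ variables have a common nonzero zero if $p>(2R)^R$. So \eqref{eq:system} has nonzero solutions over $\R$ and over every $\Z_p$. Theorem~\ref{thm:asymptotic}, with $w=1_{[-1,1]^n}$, now gives $N_w(T)\to\infty$.
\end{proof}

\begin{remark}\label{rem:inhomogeneous}
For the equations $Q_i(\bx)=m_i$ with $\mathbf m\in\Z^R$ fixed, the integrand in \eqref{eq:orthogonality} is multiplied by $\e(-\bxi\cdot\mathbf m)$. This changes no absolute value, and on the arc around $\ba/q$ the new factor is $\e(-\ba\cdot\mathbf m/q)+O_{\mathbf m}(BT^{-2})$. Hence \eqref{eq:asymptotic} holds with $\e(-\ba\cdot\mathbf m/q)S_q(\ba)$ in place of $S_q(\ba)$ in \eqref{eq:densities}.
\end{remark}

\section{Proof of the main moment estimate}\label{sec:moment}

\subsection{A mean-value inequality over $\F_p$}
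For a prime $p$ and $\bb\in\F_p^R$, let
\[
G_{\bb}:=\{(\bx,A_{\bb}\bx):\bx\in\F_p^n\}\subset\F_p^{2n}
\]
be the graph of $A_{\bb}$. The following proposition says that these graphs rarely meet a given subspace in more than half its dimension. We prove it in Section~\ref{sec:local}.

\begin{prop}\label{prop:local}
There is a constant $C_0$, depending only on the forms, such that for every prime $p$ and every subspace $U\subset\F_p^{2n}$,
\[
p^{-R}\sum_{\bb\in\F_p^R}p^{\kappa(\dim(U\cap G_{\bb})-\frac12\dim U)}\leq C_0 .
\]
\end{prop}

\subsection{Mean-value estimates for congruence lattices}
For an integer $q\geq1$ and $\ba\in\Z^R$, consider the lattice
\[
\Lambda(q,\ba):=\{(\bx,\by)\in\Z^n\times\Z^n:\ \by\equiv A_{\ba}\bx\bmod q\},
\]
and let $\lambda_1,\ldots,\lambda_{2n}$ be its successive minima. Given a prime $p$, define the height
\begin{equation}\label{eq:height}
H(q,\ba):=\max_{0\leq k\leq2n}\frac{p^{k^2}q^{k/2}}{\lambda_1\cdots\lambda_k}.
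\end{equation}
The factor $p^{k^2}$ is there to force a gap between the successive minima at an index where the maximum is attained.

\begin{prop}\label{prop:step}
There is a constant $C\geq1$, depending only on the forms, such that for every prime $p$, every $q\geq1$ and every $\ba\in\Z^R$,
\[
p^{-R}\sum_{\bb\in\{0,\ldots,p-1\}^R}H(pq,\ba+q\bb)^\kappa\leq C\,H(q,\ba)^\kappa .
\]
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(q,\ba)$ and $\Lambda_{\bb}=\Lambda(pq,\ba+q\bb)$. Each vector of $\Lambda$ is uniquely of the form $(\bx,A_{\ba}\bx+q\bz)$ with $\bx,\bz\in\Z^n$. It belongs to $\Lambda_{\bb}$ exactly when $\bz\equiv A_{\bb}\bx\pmod p$. Thus the homomorphism
\[
\pi:\Lambda\to\F_p^{2n},\qquad(\bx,A_{\ba}\bx+q\bz)\mapsto(\bx,\bz)\bmod p,
\]
has kernel $p\Lambda$, and $\Lambda_{\bb}=\pi^{-1}(G_{\bb})$. In particular $p\Lambda\subset\Lambda_{\bb}\subset\Lambda$.

Choose minimal vectors $v_1,\ldots,v_{2n}$ of $\Lambda$, of lengths $\lambda_1,\ldots,\lambda_{2n}$. For $0\leq k\leq2n$ put
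\[
\Gamma_k:=\Lambda\cap\operatorname{span}_\R(v_1,\ldots,v_k),\qquad U_k:=\pi(\Gamma_k).
\]
These do not depend on $\bb$. The successive minima of $\Gamma_k$ are $\lambda_1,\ldots,\lambda_k$. Since $\Gamma_k\cap p\Lambda=p\Gamma_k$, we have $\dim U_k=k$, and therefore
\begin{equation}\label{eq:index}
[\Gamma_k:\Gamma_k\cap\Lambda_{\bb}]=[U_k:U_k\cap G_{\bb}]=p^{k-\dim(U_k\cap G_{\bb})}.
\end{equation}

Now fix $\bb$. Let $u_1,\ldots,u_{2n}$ be minimal vectors of $\Lambda_{\bb}$, of lengths $\mu_1,\ldots,\mu_{2n}$. Let $k$ be an index attaining the maximum that defines $H(pq,\ba+q\bb)$. We claim that
\begin{equation}\label{eq:claim}
u_1,\ldots,u_k\in\Gamma_k .
\end{equation}
This is trivial if $k=0$ or $k=2n$. Otherwise, comparing the $k$th term of the maximum with its two neighbours gives
\[
\mu_k\leq p^{2k-1}\sqrt{pq},\qquad\mu_{k+1}\geq p^{2k+1}\sqrt{pq}.
\]
Also $\mu_{k+1}\leq p\lambda_{k+1}$, because $p\Lambda\subset\Lambda_{\bb}$. Hence $\mu_k\leq p^{-2}\mu_{k+1}<\lambda_{k+1}$. So $u_1,\ldots,u_k$ are vectors of $\Lambda$ shorter than $\lambda_{k+1}$, which proves \eqref{eq:claim}.

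By \eqref{eq:claim}, the vectors $u_1,\ldots,u_k$ lie in the rank $k$ lattice $\Gamma_k\cap\Lambda_{\bb}$. Hadamard's inequality, \eqref{eq:index} and \eqref{eq:minkowski} give
\[
\mu_1\cdots\mu_k\geq\det(\Gamma_k\cap\Lambda_{\bb})=p^{k-\dim(U_k\cap G_{\bb})}\det\Gamma_k\gg_np^{k-\dim(U_k\cap G_{\bb})}\lambda_1\cdots\lambda_k .
\]
It follows that
\[
H(pq,\ba+q\bb)=\frac{p^{k^2}(pq)^{k/2}}{\mu_1\cdots\mu_k}\ll_np^{\dim(U_k\cap G_{\bb})-k/2}\,H(q,\ba).
\]
The index $k$ depends on $\bb$, but in all cases
\[
H(pq,\ba+q\bb)^\kappa\ll_nH(q,\ba)^\kappa\sum_{k=0}^{2n}p^{\kappa(\dim(U_k\cap G_{\bb})-k/2)} .
\]
Average over $\bb$, and apply Proposition~\ref{prop:local} to each of $U_0,\ldots,U_{2n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}
Given $\varepsilon>0$, fix a prime $p$ with $p^{\varepsilon/2}\geq C$. Let $q=p^j$ be the power of $p$ with $T^2\leq q<pT^2$. Since $\Lambda(1,\mathbf 0)=\Z^{2n}$, we have $H(1,\mathbf 0)=p^{4n^2}$. Applying Proposition~\ref{prop:step} with the moduli $1,p,\ldots,p^{j-1}$ yields
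\begin{equation}\label{eq:discrete}
q^{-R}\sum_{\ba\in\{0,\ldots,q-1\}^R}H(q,\ba)^\kappa\leq C^jp^{4n^2\kappa}\ll_pq^{\varepsilon/2}\ll_pT^\varepsilon .
\end{equation}

Let $\bxi$ lie in the cube $\ba/q+[0,1/q)^R$, and let $\bx$ be counted by $M(\bxi;T)$. Choose $\bz\in\Z^n$ with $|A_{\bxi}\bx-\bz|\leq T^{-1}$, and put
\[
\by:=A_{\ba}\bx-q\bz=q(A_{\bxi}\bx-\bz)-A_{q\bxi-\ba}\bx .
\]
The first expression shows that $(\bx,\by)\in\Lambda(q,\ba)$. The second shows that $|\by|\ll q/T+T$, so that $(\bx,\by)$ has length $O_p(\sqrt q)$. By \eqref{eq:count} and \eqref{eq:height},
\[
M(\bxi;T)\ll_pH(q,\ba).
\]
The cubes with $\ba\in\{0,\ldots,q-1\}^R$ partition $[0,1)^R$, and each has volume $q^{-R}$. Since $p$ depends only on $\varepsilon$ and the forms, Proposition~\ref{prop:moment} follows from \eqref{eq:discrete}. \qed

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

\subsection{Dimension bounds}
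For $0\leq s\leq n$, let $D_s:=\{\bb\in\C^R:\dim\ker A_{\bb}\geq s\}$. This is the algebraic set on which all minors of $A_{\bb}$ of order $n-s+1$ vanish.

\begin{lem}\label{lem:dimension}
We have $\dim D_s\leq\max\{R-s,0\}$. In particular,
\begin{equation}\label{eq:dimension}
\dim D_s\leq R-\frac{Rs}{n}\qquad(0\leq s\leq n).
\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be an irreducible component of $D_s$ of positive dimension. Choose a smooth point $\bb\neq\mathbf 0$ of $Y$ in the dense open subset of $Y$ on which the rank of the matrix is constant. Put $K=\ker A_{\bb}$, so that $\dim K\geq s$.

Let $\bc$ be tangent to $Y$ at $\bb$, and take a holomorphic arc $\bb(t)$ in $Y$ with $\bb(0)=\bb$ and $\bb'(0)=\bc$. Since the rank is constant for small $t$, each $\bx\in K$ extends to a holomorphic arc $\bx(t)$ with $A_{\bb(t)}\bx(t)=\mathbf 0$. Differentiating at $t=0$ gives $A_{\bc}\bx+A_{\bb}\bx'(0)=\mathbf 0$. Multiplying on the left by $\bx^\intercal$, and using the symmetry of $A_{\bb}$, we get $Q_{\bc}(\bx)=0$. Thus the linear map $\bc\mapsto Q_{\bc}|_K$ vanishes on the tangent space. Consequently $Q_1|_K,\ldots,Q_R|_K$ span a space of dimension at most $R-\dim Y$.

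These restrictions have no common nonzero zero in $K$. Indeed, at such a zero we would have $\sum_ib_i\nabla Q_i(\bx)=A_{\bb}\bx=\mathbf 0$, contrary to \eqref{eq:smooth}. But fewer than $\dim K$ forms on $K$ always have a common nonzero zero. Therefore $s\leq\dim K\leq R-\dim Y$, which proves the first assertion. The second follows because $R\leq n$.
\end{proof}

For $\bb\in\F_p^R$, let $\nu(\bb)$ be the dimension of the kernel of $A_{\bb}$ on $\F_p^n$.

\begin{lem}\label{lem:nullity}
Uniformly in the prime $p$,
\[
\sum_{\bb\in\F_p^R}p^{R\nu(\bb)/n}\ll p^R .
\]
\end{lem}

\begin{proof}
Recall that if fixed integer polynomials in $b_1,\ldots,b_R$ define a complex algebraic set of dimension $d\geq0$, then they have $O(p^d)$ common zeros in $\F_p^R$. Indeed, Noether normalization gives $t_1,\ldots,t_d\in\Q[b_1,\ldots,b_R]$ such that, modulo the given polynomials, each $b_i$ satisfies a monic equation over $\Q[t_1,\ldots,t_d]$. For all but finitely many $p$ these relations can be reduced modulo $p$. Each value of $(t_1,\ldots,t_d)$ then leaves $O(1)$ choices for $\bb$. The remaining primes affect only the implied constant.

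Applying this to the minors defining $D_s$, and using \eqref{eq:dimension}, we see that $O(p^{R-Rs/n})$ vectors $\bb$ have $\nu(\bb)=s$. So each of the values $s=0,\ldots,n$ contributes $O(p^R)$ to the sum.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Put $d(\bb)=\dim(U\cap G_{\bb})$, and choose $\bb_0\in\F_p^R$ at which $d$ is largest. The subspaces $U\cap G_{\bb}$ and $U\cap G_{\bb_0}$ have their sum inside $U$. Their intersection lies in $G_{\bb}\cap G_{\bb_0}$, which has dimension $\nu(\bb-\bb_0)$. Hence
\[
2d(\bb)\leq d(\bb)+d(\bb_0)\leq\dim U+\nu(\bb-\bb_0).
\]
As $\kappa/2=R/n$, Lemma~\ref{lem:nullity} gives
\[
\sum_{\bb\in\F_p^R}p^{\kappa(d(\bb)-\frac12\dim U)}\leq\sum_{\bb\in\F_p^R}p^{R\nu(\bb-\bb_0)/n}\ll p^R ,
\]
with a constant independent of $p$ and $U$. This proves Proposition~\ref{prop:local}, and with it Theorems~\ref{thm:existence} and~\ref{thm:asymptotic}. \qed

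\begin{remark}
Apart from the positivity of $\fS\fJ_w$, smoothness was used only to obtain \eqref{eq:dimension} and the linear independence of the $A_i$. The latter is the case $s=n$ of \eqref{eq:dimension}. So \eqref{eq:asymptotic} holds for every system with $n\geq4R+1$ that satisfies \eqref{eq:dimension}, whether or not it is smooth.
\end{remark}

\end{document}
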